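# Recursive MDS Matrices with Polylogarithmically Many XORs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximum distance separable (MDS) matrices give optimal diffusion in block ciphers and hash functions, but they are dense. A standard remedy is to implement a sparse $n\times n$ matrix $B$ and apply it $n$ times, where $B^n$ is MDS. The known constructions need a number of word additions (XORs) per clock cycle that is linear in $n$, whereas the known general lower bound is a constant. In this work, we show that over large fields of any characteristic the minimum is polylogarithmic: $O(\log^4 n)$ XORs suffice, and $\Omega(\log n/\log\log n)$ are necessary. Our matrix is a cyclic shift with a few extra entries, which have explicit positions and random values. We also show that one XOR suffices for every $n$ if more clock cycles are allowed. In zero or large characteristic, the optimal number of cycles is then $\Theta(n^2)$.

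## I. Introduction

Linear diffusion layers are basic components of symmetric cryptography. A matrix diffuses optimally when it is MDS, i.e., when all its square submatrices are nonsingular. Such a matrix has no zero entry, so its direct implementation is expensive.

Recursive constructions trade time for area. For example, the designers of PHOTON [1] gave a $4\times4$ companion matrix $B$ for which $B^4$ is MDS. A circuit for $B$ has three word additions and is clocked four times, while a direct circuit for $B^4$ has twelve. For general order $n$, companion matrices use $n-1$ additions and $n$ cycles [2]. Toh et al. [3] halved the number of additions for small orders and proved optimality for $n=4$.

However, the minimum for general $n$ has remained open. The structure used in [3] cannot go below $\lceil n/2\rceil$ additions [4], and the general lower bound only excludes a single addition [5]. To our knowledge, it was not known whether the minimum is unbounded, or whether it is $o(n)$. In this work, we show that both are true, and we determine the minimum up to the exponent of $\log n$.

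Section II states the problem and reviews earlier work. Section III gives the construction for $n$ cycles, and Section IV treats a single XOR. Section V proves the lower bound and discusses the costs of our schemes. Section VI lists the remaining questions.

## II. Problem Formulation, Background and Summary of Contributions

### A. Problem Formulation

Let $n\ge2$, and let $\mathbb F$ be a field with algebraic closure $\overline{\mathbb F}$. We index rows and columns by $\{0,\dots,n-1\}$, with arithmetic modulo $n$. We write $e_i$ for the unit vectors, $E(i,j)=e_ie_j^T$, and $M[I,J]$ for the submatrix with rows $I$ and columns $J$. The cyclic shift $S$ is defined by $Se_i=e_{i+1}$.

**Definition 1.** The *fixed XOR count* $K(B)$ of a nonsingular matrix $B$ is its number of nonzero entries minus $n$. We denote by $K^*_{\mathbb F}(n)$ the minimum of $K(B)$ over all $B\in\mathbb F^{n\times n}$ for which $B^n$ is MDS.

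Thus, $K(B)$ counts the additions in a row-by-row evaluation of $Bx$.

### B. Background and Literature Review

Table I compares the available results.

**Table I.** Bounds on the fixed XOR count for $n$ clock cycles.

| Work | Class of matrices | Sufficient | Necessary |
|---|---|---|---|
| [1], [2] | Companion | $n-1$ | $n-1$ |
| [3], [4], [6] | Weighted permutation plus diagonal | $\lceil n/2\rceil$ for small $n$ | $\lceil n/2\rceil$ |
| [5] | All | – | $2$ for $n\ge3$ |
| **This work** | All | $O(\log^4n)$, large fields | $\Omega(\log n/\log\log n)$ |

**Number of XORs.** Augot and Finiasz [2] obtained companion matrices of every order from shortened BCH codes. The sparser matrices of [3] were searched exhaustively for orders up to eight in [6]. Gupta, Pandey and Samanta proved the lower bounds in the second and third rows [4], [5]. Bounds for unrolled circuits, such as [7], concern a different cost, since those circuits do not reuse gates across cycles.

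**Number of cycles.** Li et al. [8] allowed an arbitrary power $B^t$, and determined the fewest nonzero blocks that a matrix of order four can then have.

**Related techniques.** It is standard to certify each minor of a sparse pattern by its own choice of weights, and to combine the certificates by the Schwartz–Zippel lemma [9]. Das et al. [10] do so for cyclic low-weight encodings, using perfect matchings as certificates. In a matrix power the same weights recur, so distinct matchings can cancel and we need other certificates. Our rank augmentation follows the greedy method for symbolic matrices [11], and it passes from subspaces to index sets by leading terms, as in [12]. Computing in occupied registers and then restoring them goes back to Ben-Or and Cleve [13]. Our lower bound combines Valiant's cut argument [14] with the poor expansion of abelian Cayley graphs [15].

### C. Summary of Contributions

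- We give an explicit pattern with $O(\log^4 n)$ XORs whose $n$-th power can be made MDS over every field with more than $n^24^n$ elements (Theorem 1).
- We show that one XOR suffices for every order over large fields if the power is unrestricted. In zero or large characteristic, $n(n-1)$ cycles are enough (Theorem 2).
- We show that $K$ XORs require at least $n^{1+1/K}/(9K^2)$ cycles over any field (Theorem 3). Hence $K^*_{\mathbb F}(n)=(\log n)^{\Theta(1)}$ over large fields, and the quadratic latency in Theorem 2 is optimal up to a factor of nine.

## III. Proposed Approach for $n$ Clock Cycles

Since $S^n=\mathrm{Id}$, the $n$-th power of a small perturbation of $S$ is, to first order, the identity plus a small circulant. We first build a small circuit, called a filter, whose outputs can make any prescribed off-diagonal minor of a circulant nonzero. We then show that a sparse perturbation of $S$ can produce these circulants. Throughout this section, $n$ is sufficiently large.

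### A. Structure of the Filter

**Definition 2.** A *filter* is a directed acyclic multigraph with a distinguished source $o$, an integer delay $d_e\ge0$ on each edge, and a list of *taps* $(v,y)$, where $v$ is a vertex and $y$ is a positive integer. For weights $a_e,a_{v,y}\in\overline{\mathbb F}$, set

$$f_o=1,\qquad f_v=\sum_{e:u\to v}a_ez^{d_e}f_u,\qquad g(z)=\sum_{(v,y)}a_{v,y}z^yf_v .$$

Every such $g$ is an *output*. The *size* of the filter is its number of edges and taps. The *height* $h(v)$ is the largest number of edges on a path ending at $v$. The *span* $\sigma(v)$ is the largest total delay of a path starting at $v$.

By rescaling the weights, if $g(z)$ is an output then so is $\delta g(\theta z)$ for all scalars $\delta,\theta$.

A *selector of range $2^r$* at a vertex $u$ consists of new vertices $u_0,\dots,u_r$, an edge $u\to u_0$ of delay $0$, and two edges $u_{j-1}\to u_j$ of delays $0$ and $2^{r-j}$ for each $1\le j\le r$. We call $u_r$ its end. With weights in $\{0,1\}$, a selector multiplies $f_u$ by zero or by any chosen $z^d$ with $0\le d<2^r$.

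Set $\ell=\lceil\log_2n\rceil$, $H=\ell^2$ and $T=2000\ell$. Choose powers of two $\Lambda$ and $D$ with

$$200T\le\Lambda<400T,\qquad \frac{n}{2400T\ell}<D\le\frac{n}{1200T\ell},$$

and put $R_0=H+\Lambda$, so that $R_0<D$. A *scale* is a power of two $R$ with $1\le R\le D$. We set $c_R=3$ for $R<D$, and $c_D=\lfloor n/(2D)\rfloor$. For a scale $R$ and $k\ge1$, let $R_k=R\,2^{-\lceil k/2\rceil-1}$. Then

$$\sum_{k\ge1}R_k=R,\qquad \sum_{k'\ge k}R_{k'}\le4R_k. \tag{1}$$

**Algorithm 1: Construction of the filter $\mathcal F$.**

1. Create the source $o$, with taps $(o,y)$ for $1\le y\le5R_0$.
2. For each scale $R\ge R_0$, start from $v=o$. For $k=1,\dots,\log_2R-1$, attach a selector of range $R_k$ at $v$, add a bypass edge of delay $0$ from $v$ to its end, and replace $v$ by that end. Call the final vertex $v_R$.
3. For each scale $R\ge R_0$ and each $1\le c\le c_R$, attach a selector of range $R/\Lambda$ at $v_R$. At its end $v$, add the taps $(v,\,cR+jR/\Lambda)$ for $0\le j<\Lambda$.
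4. Call the resulting filter a *stage*. Let $\mathcal F$ consist of $T$ copies of the stage with their sources identified.

The outputs of $\mathcal F$ are exactly the sums of $T$ outputs of a stage.

**Claim 1.** The filter $\mathcal F$ has size $O(\ell^4)$. Every vertex has $h(v)\le H$, every tap $(v,y)$ has $h(v)<y\le3n/5$, and

$$\sum_v\big(\sigma(v)+H+2\big)\le n/40 .$$

*Proof.* See Appendix A. ∎

### B. Nonsingular Submatrices

One stage supplies a constant fraction of the rank of any off-diagonal submatrix.

**Lemma 1.** Let $I,J$ be disjoint index sets of size $s\ge1$. A stage has an output $g$ such that $g(S)[I,J]$ or $g(S^{-1})[I,J]$ has rank at least $s/2000$.

*Proof.* See Appendix B. ∎

Next we show that these gains accumulate.

**Lemma 2.** Let $I,J$ be disjoint index sets of size $s\ge1$. There are outputs $g^+,g^-$ of $\mathcal F$ such that $\big(g^+(S)+g^-(S^{-1})\big)[I,J]$ is nonsingular.

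*Proof.* Suppose that $g^\pm$ are sums of $\tau$ stage outputs, and that the submatrix has corank $\rho$. We show that sums of $\tau+1$ stage outputs achieve corank at most $(1-1/2000)\rho$. This suffices, since the corank after $T$ steps is then at most $se^{-\ell}<1$.

For an indeterminate $\theta$, consider

$$M=\big(g^+(\theta S)+g^-(\theta^{-1}S^{-1})\big)[I,J].$$

Its corank $\rho'$ over $\overline{\mathbb F}(\theta)$ is at most $\rho$, as we see by setting $\theta=1$. If $\rho'=0$, it is enough to specialize $\theta$, so assume $\rho'>0$. The $(i,j)$ entry of $M$ lies in $\theta^{i-j}\,\overline{\mathbb F}(\theta^n)$. Hence the kernel of $M$ has a basis matrix $X_0$ whose row $j$ has entries in $\theta^j\,\overline{\mathbb F}(\theta^n)$.

Choose $J_1\subseteq J$ of size $\rho'$ such that the minor of $X_0$ on the rows $J_1$ has the least order at $\theta=0$. Multiply $X_0$ on the right by the inverse of that submatrix, and call the result $X$. Its columns are indexed by $J_1$, and $X[J_1,J_1]=\mathrm{Id}$. By Cramer's rule, all entries of $X$ have nonnegative order. Moreover, $X_{jj'}\in\theta^{j-j'}\,\overline{\mathbb F}(\theta^n)$, so an entry with $j\ne j'$ cannot have order zero. Therefore, at $\theta=0$ the columns of $X$ are the unit vectors indexed by $J_1$.

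The same argument gives a basis matrix $Y$ of $\ker M^T$ whose columns at $\theta=0$ are the unit vectors indexed by some $I_1\subseteq I$ of size $\rho'$.

Apply Lemma 1 to $I_1,J_1$. It gives a stage output $g$ and a sign such that the constant matrix $A=g(S^{\pm1})[I,J]$ satisfies $\operatorname{rank}A[I_1,J_1]\ge\rho'/2000$. Since $Y^TAX$ equals $A[I_1,J_1]$ at $\theta=0$, it also has rank at least $\rho'/2000$.

Let $\delta$ be another indeterminate. In bases that extend the columns of $X$ and $Y$, the matrix $M+\delta A$ becomes

$$\begin{pmatrix}M_1+\delta A_1&\delta A_2\\ \delta A_3&\delta\,Y^TAX\end{pmatrix}$$

with $M_1$ nonsingular. Dividing the lower rows by $\delta$ and setting $\delta=0$ shows that its corank is at most $(1-1/2000)\rho'$. Finally, we choose values $\theta\ne0$ and $\delta$ in $\overline{\mathbb F}$ that preserve this rank. The polynomials $g^\pm(\theta^{\pm1}z)$ are sums of $\tau$ stage outputs, and $\delta g$ and $0$ are stage outputs. ∎

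### C. Embedding the Filter in the Shift Register

The register has no spare cells, so the filter must run in cells that already hold data. We will confine its effect on those cells to a similarity transformation close to the identity. Such a transformation does not change the leading term of $B^n-\mathrm{Id}$.

**Lemma 3.** There is an explicit set $\mathcal P$ of $O(\ell^4)$ positions with the following property. For any outputs $g^\pm$ of $\mathcal F$, there is a matrix $B$ over $\overline{\mathbb F}[\epsilon]$ such that $B-S$ is supported on $\mathcal P$ and

$$B^n\equiv\mathrm{Id}+\epsilon^{2H+1}\big(g^+(S)+g^-(S^{-1})\big)\pmod{\epsilon^{2H+2}}. \tag{2}$$

*Proof.* Let $a^\pm$ denote the weights that produce $g^\pm$.

*Step 1 (layout).* Put $\lambda(v)=\sigma(v)+H-h(v)\ge0$. For an edge $e:u\to v$, define

$$r_e^+=\lambda(u)-\lambda(v)-d_e,\qquad r_e^-=d_e+h(v)-h(u).$$

Since $\sigma(u)\ge\sigma(v)+d_e$ and $h(v)>h(u)$, we have

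$$1\le r_e^\pm\le\lambda(u)-\lambda(v). \tag{3}$$

A *block* for $v$ consists of $\lambda(v)+2$ consecutive cells. All but its first and last cells are called *interior*. A *bank* consists of one block for each $v\ne o$, in a fixed order, and we denote its length by $L$. Starting at cell $0$, we place consecutively

$$\text{source block}^-,\ \ \text{dummy bank}^-,\ \ \text{main bank}^-,\ \ \text{main bank}^+,\ \ \text{dummy bank}^+,\ \ \text{source block}^+ .$$

Thus, the dummy bank of sign $\pm$ is the main bank of that sign translated by $\pm L$. By Claim 1, $L\le n/40$, and the total length $W$ is at most $n/10$.

Let $p_v^\pm$ be the first cell of the block of $v$ in the main bank of sign $\pm$. For the source blocks, the first cells are $p_o^-=0$ and $p_o^+=W-\lambda(o)-2$.

*Step 2 (edges).* For each edge $e:u\to v$ and each sign, set

$$N_e^\pm=a_e^\pm\,\epsilon^{h(v)-h(u)}\sum_{x=0}^{\lambda(v)}E\big(p_v^\pm+x,\ p_u^\pm+x+r_e^\pm\big).$$

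Let $N$ be the sum of all $N_e^\pm$ and of the translates $S^{\pm L}N_e^\pm S^{\mp L}$ for the edges with $u\ne o$. The filter is acyclic, so $N$ is nilpotent. Hence $V=\mathrm{Id}-N$ has a polynomial inverse, and $V\equiv V^{-1}\equiv\mathrm{Id}\pmod\epsilon$. By (3), every nonzero column of $N$ is indexed by an interior cell.

For a diagonal segment $Z=\sum_{x=0}^{\lambda}E(p+x,p'+x)$, telescoping gives

$$ZS-SZ=E(p,\,p'-1)-E(p+\lambda+1,\,p'+\lambda).$$

So $NS-SN$ has at most eight nonzero entries per edge, and their rows are first or last cells of blocks. In particular, $N(NS-SN)=0$.

*Step 3 (taps).* For each tap $(v,y)$, set

$$F_{v,y}^+=a^+_{v,y}\,\epsilon^{H-h(v)}E\big(W-1+y,\ p_v^++\lambda(v)\big),\qquad F_{v,y}^-=a^-_{v,y}\,\epsilon^{H-h(v)}E\big(1-y+h(v),\ p_v^-\big).$$

Let $F$ be the sum of all $F_{v,y}^\pm$, minus the translates $S^{\pm L}F^\pm_{v,y}S^{\mp L}$ for the taps with $v\ne o$. By Claim 1, the row indices used here lie in $[W,3n/4]$ or in $[-5n/8,0]$. None of them is an interior cell modulo $n$, so $NF=0$.

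Now define

$$B=S+(NS-SN)+\epsilon^{H+1}F,$$

and let $\mathcal P$ be the set of positions listed above for the last two terms. This set does not depend on the weights, and it has at most eight elements per edge or tap.

*Step 4 (the power).* The identities $N(NS-SN)=NF=0$ give $VB=B-NS=SV+\epsilon^{H+1}F$. Hence $VBV^{-1}=S+\epsilon^{H+1}FV^{-1}$, and

$$VB^nV^{-1}\equiv\mathrm{Id}+\epsilon^{H+1}\Phi(FV^{-1})\pmod{\epsilon^{2H+2}}, \tag{4}$$

where $\Phi(Z)=\sum_{\tau=0}^{n-1}S^{n-1-\tau}ZS^\tau$. Note that $\Phi(E(i,j))=S^{i-j-1}$ depends only on $i-j$.

For a path $P$, let $a^\pm(P)$ be the product of its weights, and let $d(P)$ and $r^\pm(P)$ be the sums of $d_e$ and $r_e^\pm$ along it. By (3), for $0\le x\le\lambda(v)$, row $p_v^\pm+x$ of $V^{-1}=\sum_kN^k$ equals

$$\sum_u\ \sum_{P:\,u\to v}a^\pm(P)\,\epsilon^{h(v)-h(u)}\,e^T_{p_u^\pm+x+r^\pm(P)},$$

where the path of length zero is included. The corresponding row in the dummy bank is the translate of this expression with the terms $u=o$ omitted. Therefore all terms with $u\ne o$ cancel in $\Phi(FV^{-1})$.

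For a path $P$ from $o$ to $v$, we have $r^+(P)=\lambda(o)-\lambda(v)-d(P)$ and $r^-(P)=d(P)+h(v)$. For the tap $(v,y)$, the resulting exponents of $S$ are

$$(W-1+y)-\big(p_o^++\lambda(o)-d(P)\big)-1=y+d(P)$$

and

$$\big(1-y+h(v)\big)-\big(d(P)+h(v)\big)-1=-\big(y+d(P)\big).$$

The coefficients are $\epsilon^Ha^\pm_{v,y}a^\pm(P)$. Summing over all taps and paths gives $\Phi(FV^{-1})=\epsilon^H\big(g^+(S)+g^-(S^{-1})\big)$. We substitute this in (4) and use $V\equiv\mathrm{Id}\pmod\epsilon$ to obtain (2). ∎

**Theorem 1.** Let $n$ exceed an absolute constant, and let $\mathbb F$ be any field. Draw weights $w_{ij}$ independently and uniformly from a subset of $\mathbb F$ of size $q$, and set

$$B=S+\sum_{(i,j)\in\mathcal P}w_{ij}E(i,j).$$

Then $B^n$ is MDS with probability at least $1-n^24^n/q$. In particular, $K^*_{\mathbb F}(n)=O(\log^4n)$ whenever $|\mathbb F|>n^24^n$.

*Proof.* Fix index sets $I,J$ of equal size. We show that $\det B^n[I,J]$ is a nonzero polynomial in the weights.

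*Case 1:* $I=J$. Setting all weights to zero gives the value $1$.

*Case 2:* $I\ne J$. Put $I_0=I\setminus J$ and $J_0=J\setminus I$. By Lemma 2, there is a circulant $G=g^+(S)+g^-(S^{-1})$ with $G[I_0,J_0]$ nonsingular. Substitute the corresponding weights from Lemma 3. By (2), the rows of $B^n[I,J]$ indexed by $I_0$ are divisible by $\epsilon^{2H+1}$. Divide them by this power and set $\epsilon=0$. With the indices in $I\cap J$ listed first, we obtain the nonsingular matrix

$$\begin{pmatrix}\mathrm{Id}&0\\ *&G[I_0,J_0]\end{pmatrix}.$$

There are fewer than $4^n$ minors, each of degree at most $n^2$. By the Schwartz–Zippel lemma [9], a nonzero polynomial of degree $d$ vanishes at our random point with probability at most $d/q$. A union bound completes the proof. ∎

## IV. Proposed Approach for a Single XOR

We now allow more cycles. Let $B$ be the companion matrix of $z^n-az-b$, so that $Be_i=e_{i+1}$ for $i<n-1$ and $Be_{n-1}=be_0+ae_1$. It uses one XOR.

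**Theorem 2.** Regard $a,b$ as indeterminates over $\mathbb F$.

(a) For every $n\ge2$, there is a $t\ge1$ such that all minors of $B^t$ are nonzero polynomials.

(b) Any $t\ge n(n-1)$ has this property if the characteristic is zero or exceeds $2^t$.

For such a $t$, if $|\mathbb F|>tn4^n$, then some $a,b\in\mathbb F$ make $B^t$ MDS.

*Proof.* The last statement follows from the Schwartz–Zippel lemma as before.

(a) The polynomial $z^n-az-b$ is irreducible and separable over $\mathbb F(a,b)$. We claim that its roots $\mu_1,\dots,\mu_n$ are multiplicatively independent. Take the valuation that is trivial on $\mathbb F(b)$ and gives $a$ the value $-1$, and extend it to the splitting field. By the Newton polygon, one root has value $1$ and the others have value $-1/(n-1)$. The Galois group is transitive, so any root can be made the exceptional one. Thus, $\prod_i\mu_i^{m_i}=1$ implies $(n-1)m_i=\sum_{j\ne i}m_j$ for every $i$. All $m_i$ are then equal, and they vanish because $\prod_i\mu_i=\pm b$.

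Next, every minor of the generic circulant $\sum_{k=0}^{n-1}g_kS^k$ is nonzero (cf. [16]). Indeed, a variable that occurs in a square submatrix occupies distinct rows and columns. The coefficient of its highest possible power is, up to sign, the complementary minor, which is nonzero by induction.

Setting $a=0$ and $b=1$ now shows that all minors of $\sum_kg_kB^k$ are nonzero. Let $P_1,\dots,P_n$ be the spectral projections of $B$, which span the same space as its powers. It follows that the product $\Psi(x)=\sum_\alpha\psi_\alpha x^\alpha$ of all minors of $\sum_ix_iP_i$ is nonzero. The product of all minors of $B^t$ equals $\sum_\alpha\psi_\alpha(\mu^\alpha)^t$. The bases $\mu^\alpha$ are distinct and nonzero, so by the Vandermonde determinant this sum cannot vanish for all $t\ge1$.

(b) Fix $I,J$ of size $r$, and set $a=b=(-1)^{r-1}$. Let $e_J$ be the exterior product of the $e_j$, $j\in J$, in increasing order. The $r$-th exterior power of $B$ sends $e_J$ to $e_{J+1}$, plus a second term $e_{J'}$ if $n-1\in J$ and $0\notin J$. Here $J'$ is $J+1$ with $0$ replaced by $1$. Hence $\det B^t[I,J]$ counts sequences of $t$ such moves from $J$ to $I$. There are at most $2^t$ of them, so it suffices to exhibit one.

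Place tokens on $J$, and subtract the time from all positions. In this frame, each step offers one position the option of advancing its token to the next position, if that position is empty. Every position receives one offer in each *round* of $n$ steps. We must move the tokens to $I-t$.

Cut the cycle just after a minimum of the partial sums of $1_J-1_{I-t}$, and number the positions from the cut. The initial positions $j_1<\dots<j_r$ and the targets $i_1<\dots<i_r$ then satisfy $0\le i_k-j_k\le n-r$. Let token $k$ make its $l$-th advance in round $r-k+l$, for $1\le l\le i_k-j_k$. If $k<r$, then before that round token $k+1$ has reached $\min(j_{k+1}+l,\,i_{k+1})>j_k+l$. No token crosses the cut, so every advance is legal. All tokens arrive within $n-1$ rounds. ∎

## V. Properties of Our Proposed Schemes

### A. Lower Bound on the Number of XORs

**Theorem 3.** Let $B$ be a matrix of order $n\ge2$ over any field, and suppose that $B^t$ is MDS for some $t\ge1$. Then $K=K(B)\ge1$, and

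$$t\ge\frac{n^{1+1/K}}{9K^2}.$$

*Proof.* Consider the digraph with an edge $j\to i$ whenever $B_{ij}\ne0$. Since $B$ is nonsingular, the digraph consists of a spanning family of disjoint cycles and $K$ further edges. Since $B^t$ has no zero entry, $K\ge1$ and the digraph is strongly connected. If the family has several cycles, each of them needs an outgoing edge. Hence it has at most $K$ cycles, and one of them, say $C$, has length $\gamma\ge n/K$.

As $K^{1/K}<3/2$, it suffices to prove $t\ge\gamma^{1+1/K}/(6K)$. This is trivial for $\gamma=1$, so let $\gamma\ge2$.

Choose a spanning tree of the underlying undirected multigraph that contains all but one edge of $C$. Assign labels $\pi(i)\in\mathbb Z_\gamma$ so that $\pi(i)=\pi(j)+1$ on every tree edge $j\to i$. This equation also holds on the last edge of $C$. Thus, the defect $\Delta_e=\pi(i)-\pi(j)-1$ vanishes on all but at most $K$ edges $e:j\to i$.

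Put $Q=\lceil\gamma^{1/K}\rceil-1$, so that $Q\ge\gamma^{1/K}/2$ and $Q^K<\gamma$. By the pigeonhole principle, some nonzero $k\in\mathbb Z_\gamma$ satisfies $\|k\Delta_e/\gamma\|\le1/Q$ for all $e$, where $\|\cdot\|$ is the distance to the nearest integer. For $\zeta$ uniform in $\mathbb R/\mathbb Z$, define

$$U_\tau=\big\{i:\ k(\pi(i)-\tau)/\gamma\in\zeta+[0,\tfrac12)\big\}.$$

On $C$, the values $k(\pi(i)-\tau)/\gamma$ are equidistributed over a nontrivial finite subgroup of $\mathbb R/\mathbb Z$. So $U_\tau$ and its complement $\bar U_\tau$ each have at least $\gamma/3$ elements. The MDS property gives $\operatorname{rank}B^t[\bar U_t,U_0]\ge\gamma/3$.

On the other hand, group the walks from $U_0$ to $\bar U_t$ by the first time $\tau$ at which they are outside $U_\tau$. The contribution of each group factors through $B[\bar U_\tau,U_{\tau-1}]$. Therefore

$$\operatorname{rank}B^t[\bar U_t,U_0]\le\sum_{\tau=1}^t\#\{\text{edges from }U_{\tau-1}\text{ to }\bar U_\tau\}.$$

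An edge $e$ is counted at a given time with probability $\|k\Delta_e/\gamma\|$. Taking expectations gives $\gamma/3\le tK/Q$, which is the required bound. ∎

**Corollary 1.** As $n\to\infty$, for all fields with $|\mathbb F|>n^24^n$,

$$\Big(\frac12-o(1)\Big)\frac{\log n}{\log\log n}\le K^*_{\mathbb F}(n)\le O(\log^4n).$$

*Proof.* For $t=n$, Theorem 3 gives $\log n\le K\log(9K^2)$. The upper bound is Theorem 1. ∎

### B. Implementation Cost and Field Size

In Theorem 1, all nonzero entries outside $\mathcal P$ equal $1$, so the number of constant multipliers is also $O(\log^4n)$. The inverse is sparse as well. For $U=B-S$, we have

$$B^{-1}-S^{-1}=-S^{-1}UB^{-1}=-B^{-1}US^{-1}.$$

This matrix has at most $|\mathcal P|$ nonzero rows and at most $|\mathcal P|$ nonzero columns, so $K(B^{-1})=O(\log^8n)$.

**Remark 1.** Theorem 1 is asymptotic. Its constants are large, and it does not improve the designs for the small orders used in current ciphers. It also uses words of $2n+O(\log n)$ bits, whereas the companion matrices of [2] need only $O(\log n)$ bits.

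## VI. Conclusion

We have shown that, over large fields, the minimum fixed XOR count of a recursive MDS matrix with $n$ clock cycles is polylogarithmic and unbounded. We have also shown that the optimal latency with a single XOR is $\Theta(n^2)$ in zero or large characteristic.

Several questions remain. The exponent of $\log n$ in Corollary 1 lies between one and four, and we have not determined it. We do not know whether $o(n)$ XORs suffice over fields of polynomial size, or whether one XOR achieves quadratic latency in characteristic two.

## Appendix

### A. Proof of Claim 1

Every selector has at most $\ell$ vertices and $O(\ell)$ edges. In one stage, Step 1 of Algorithm 1 creates $O(\ell^2)$ taps, and Step 2 creates at most $\ell^2$ selectors. Step 3 creates at most $3\ell+n/(2D)=O(\ell^2)$ selectors, each with $\Lambda=O(\ell)$ taps. So a stage has size $O(\ell^3)$, and $\mathcal F$ has size $O(\ell^4)$.

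A path meets at most $\ell$ selectors, so $h(v)\le H$. The taps of Step 1 satisfy $h(o)=0<y\le5D$. Those of Step 3 satisfy $H<R_0\le y\le n/2+D$. Both upper bounds are below $3n/5$.

It remains to add up the spans in one stage.

- In a selector of Step 3 the spans decrease geometrically, and their sum is less than $2R/\Lambda$. Since $\sum_Rc_RR\le3D+n/2\le n$, these selectors contribute at most $2n/\Lambda$.
- By (1), a vertex in the $k$-th selector of Step 2 has span at most $4R_k+R/\Lambda$. Scale $R$ thus contributes at most $\ell(4R+\ell R/\Lambda)\le5\ell R$, and all scales together contribute at most $10\ell D$.
- The source has span at most $2D$.

Over $T$ stages, the spans sum to at most $T(12\ell D+2n/\Lambda)\le n/50$. The terms $H+2$ add $O(\ell^6)$, which is at most $n/200$ for large $n$. ∎

### B. Proof of Lemma 1

Since $g(S^{-1})=g(S)^T$, we may exchange $I$ and $J$. So we assume that at least $s^2/2$ pairs $(i,j)\in I\times J$ have $(i-j)\bmod n\in[1,n/2]$. We construct a random output for which many entries of $g(S)[I,J]$ are alone in their row and column.

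*A random output.* Let $m$ be a power of two with $216s\le m<432s$. For each scale $R$, put $\kappa_R=\max(0,\log_2(R/m))$. Draw the following integers independently:

- $d_{R,k}$ uniform in $[0,R_k)$, for $1\le k\le\kappa_R$;
- $b_{R,c}$ uniform in $[cR,(c+1)R)$, for $1\le c\le c_R$;
- $\xi_{R,c}\in\{0,1\}$, equal to $1$ with probability $\min(1,R/m)$.

Define

$$g(z)=\sum_R\sum_{c=1}^{c_R}\xi_{R,c}\,z^{b_{R,c}}\prod_{k=1}^{\kappa_R}\big(1+z^{d_{R,k}}\big).$$

This is an output of a stage. For $R\ge R_0$, Step 2 computes the product, with unused selectors bypassed, and Step 3 supplies the factors $\xi_{R,c}z^{b_{R,c}}$. The terms with $R<R_0$ have exponents in $[1,5R_0]$, so Step 1 supplies them.

A *label* is a triple $(R,c,x)$ with $x\in\{0,1\}^{\kappa_R}$. Write $x\cdot d_R=\sum_kx_kd_{R,k}$, which lies in $[0,R)$ by (1). We say that the label *lands on* $y$ if $\xi_{R,c}=1$ and $b_{R,c}+x\cdot d_R=y$. All landing points lie in $[1,n)$.

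*First moment.* Condition on all $d_{R,k}$. For fixed $R,x,y$,

$$\sum_c\Pr\big[(R,c,x)\text{ lands on }y\big]=\begin{cases}2^{-\kappa_R}/m&\text{if }R\le y-x\cdot d_R<(c_R+1)R,\\0&\text{otherwise.}\end{cases} \tag{5}$$

So the expected number of labels of scale $R$ landing on $y$ is at most $1/m$, with equality if $2R-1\le y<(c_R+1)R$. These intervals cover $[1,n/2]$. Moreover, a scale can contribute at $y$ only if $y^*/5<R\le y^*$, where $y^*=\min(y,D)$. There are at most three such scales. Hence the conditional expected number of labels landing on $y$ is at most $3/m$, and it is at least $1/m$ for $1\le y\le n/2$.

*Second moment.* Fix $y,y'$, possibly equal. We bound the expected number of ordered pairs of distinct labels that land on $y$ and $y'$, respectively. Labels with different $(R,c)$ are conditionally independent, so such pairs contribute at most $9/m^2$.

A pair $(R,c,x),(R,c,x')$ with $x\ne x'$ requires $R>m$ and $(x'-x)\cdot d_R=y'-y$. If $x$ and $x'$ first differ at coordinate $k$, this equation holds with probability at most $1/R_k$. For fixed $x$, the sum of these probabilities over $x'\ne x$ is at most

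$$\sum_{k=1}^{\kappa_R}\frac{2^{\kappa_R-k}}{R_k}\le\frac2m\sum_{k\ge1}2^{-\lfloor k/2\rfloor}=\frac6m .$$

By (5), each of the at most three relevant scales then contributes at most $6/m^2$. The expected number of pairs is therefore at most $27/m^2$.

*Isolated entries.* A *hit* is a pair $(i,j)\in I\times J$ together with a label that lands on $(i-j)\bmod n$. The entry $g(S)_{ij}$ is the number of hits at $(i,j)$, read in $\mathbb F$. The expected number of hits is at least $s^2/(2m)$.

Two distinct hits in a common row or column have distinct labels. So the expected number of ordered pairs of such hits is at most $2s^3\cdot27/m^2$. Hence, for some outcome, the number of hits that share neither row nor column with another hit is at least

$$\frac{s^2}{2m}-\frac{54s^3}{m^2}\ge\frac{s^2}{4m}>\frac{s}{2000}.$$

These hits select a permutation submatrix of $g(S)[I,J]$, which is nonsingular in every characteristic. ∎
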